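\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{Sharp bounds for the proportion of non-degenerate direct sums in classical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choose $k\ge2$ non-degenerate subspaces of prescribed isometry types at random in a finite classical space. In the orthogonal case the subspaces have even dimension. We give an exact formula for the probability that their sum is direct and non-degenerate, and we determine the infimum of this probability over every finite field. Exact formulas were known for two subspaces, except in orthogonal spaces of characteristic~$2$. For two subspaces of an orthogonal space over $\F_2$ the minimum is $71/252$. This solves a problem of Glasby, Niemeyer and Praeger with the optimal constant. Our bounds sharpen those of Glasby, Ihringer and Mattheus, and extend them to any number of subspaces in an ambient space of any dimension.
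\end{abstract}

\section{Introduction}

This paper concerns a probability that occurs in the analysis of recognition algorithms for classical groups. We compute it by counting embeddings of forms into hyperbolic spaces, and then find its smallest value.

Let $V=\F^d$ be a non-degenerate orthogonal, symplectic or hermitian space, where $\F=\F_{q^2}$ in the hermitian case and $\F=\F_q$ otherwise. A quadratic form is called non-degenerate if its polar form is. Fix $k\ge2$ and integers $e_1\ge\cdots\ge e_k\ge1$ with $e=e_1+\cdots+e_k\le d$. Unless $V$ is hermitian, the $e_i$ are assumed to be even. Let $Y_i$ be the set of non-degenerate $e_i$-subspaces of $V$. In the orthogonal case we keep only those of a fixed type $\sigma_i\in\{-1,1\}$, and we write $\eps\in\{-1,0,1\}$ for the type of $V$, with $\eps=0$ when $d$ is odd. Put
\[
 \rho=\frac{|\{(S_1,\dots,S_k)\in Y_1\times\cdots\times Y_k:\ S_1+\cdots+S_k\text{ is non-degenerate of dimension }e\}|}{|Y_1|\cdots|Y_k|}.
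\]

Glasby, Ihringer and Mattheus \cite[Theorem~1.1]{GIM}, improving on \cite{GNP1}, treated the case $k=2$ and $d=e$. They proved that $\rho\ge1-\frac{3}{2|\F|}$, except for the hermitian space $(\F_4)^2$, and that $\rho\ge1-\frac{10}{7q}$ in the symplectic case. Our main result gives the best possible bound for each field, with no restriction on $k$ or $d$. Write $\omega_q(j)=\prod_{i=1}^j(1-q^{-i})$.

\begin{Theorem}\label{T:main}
In each line of Table~\ref{tab:main}, the proportion $\rho$ is at least the stated bound. In the orthogonal and hermitian cases, equality holds precisely for the parameters in the last column. In the symplectic case the bound is never attained, and it is the limit of $\rho$ when $k=2$ and $e_1=e_2=d/2\to\infty$.
\end{Theorem}

\begin{table}[ht]
\centering
\caption{The bounds in Theorem~\ref{T:main}. In the three orthogonal lines, equality also requires $\eps=1$ and $\sigma_i=-1$ for all $i$.}\label{tab:main}
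\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\toprule
form on $V$&conditions&bound&$(e_1,\dots,e_k;d)$\\
\midrule
orthogonal&$q\ge3$&$1-\frac{q^2-3}{q(q-1)^2}$&$(2,2;4)$\\
orthogonal&$q=2$, $k=2$&$71/252$&$(4,4;8)$\\
orthogonal&$q=2$, $k\ge3$&$45/196$&$(2,2,2;6)$\\
symplectic&none&$\omega_q(\infty)$&not attained\\
hermitian&$d=e$&$1-\frac1{q(q-1)}$&$(1,1;2)$\\
hermitian&$d=e\ge3$, $q=2$&$23/36$&$(1,1,1;3)$\\
hermitian&$d>e$&$\frac{(q-1)(q^2-q-1)}{q(q^2-q+1)}$&$(1,1;3)$\\
\bottomrule
\end{tabular}
\end{table}

Theorem~\ref{T:main} implies \cite[Theorem~1.1]{GIM}. The first bound in the table exceeds $1-\frac3{2q}$ by $\frac{(q-3)^2}{2q(q-1)^2}$. So in the orthogonal case $\rho\ge1-\frac3{2q}$ holds for all $d$ whenever $q\ge3$ or $k=2$, while it can fail for three subspaces over $\F_2$. In the symplectic case the optimal replacement for $10/7$ is $2(1-\omega_2(\infty))=1.4224\ldots$.

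Pairs with $d>e$ were first studied by Glasby, Niemeyer and Praeger \cite[Theorem~1.1]{GNP2}. They proved $\rho\ge1-c/q$, with $c=1.72$ for hermitian spaces, $c=1.75$ for symplectic spaces, and $c=3.125$ for orthogonal spaces with $q\ge4$ ($c=2.85$ if $q=3$). They asked for a constant $c<2$ for orthogonal spaces with $q=2$, see \cite[Problem~1.2]{GNP2}. The second line of Table~\ref{tab:main} shows that the optimal constant is $c=181/126$.

The closest earlier work is that of De Boeck and Van de Voorde. For $k=2$ they found $\rho$ exactly in symplectic and hermitian spaces \cite{DV1} and in orthogonal spaces of odd characteristic \cite{DV2}, and they deduced improved lower bounds. They also allow one subspace to be degenerate, and allow odd dimensions in the orthogonal case, which we do not. We claim no priority for the part of our results that concerns those pairs. To our knowledge, the formulas and the sharp bounds are new for pairs in orthogonal spaces of characteristic~$2$, and for $k\ge3$ in all three geometries. The case $k\ge3$ does not follow by adjoining one subspace at a time. The partial sums may be degenerate, and the product of $k-1$ bounds for pairs tends to $0$ as $k$ grows.

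\subsection{Exact formulas}

Throughout, $t=q^{-1}$ and $s=-t$. For $j\ge0$ define
\[
 a_j=\prod_{i=1}^j(1-t^{2i-1}),\quad P_j(y)=\prod_{i=0}^{j-1}(1+q^{2i}y),\quad
 h_j=\prod_{i=1}^j(1+s^i),\quad p_j(x)=\prod_{i=0}^{j-1}(1-s^{-i}x).
\]
In the symplectic and orthogonal cases write $e_i=2m_i$, $e=2m$ and $n=\lfloor d/2\rfloor$. Define a constant $C$, and a linear functional $\Lambda$ on the polynomials of degree at most $m$, by
\[
 C=\frac{P_m(-t^{2n})}{\prod_{i=1}^kP_{m_i}(-t^{2n})},\qquad
 \Lambda[y^r]=t^{r(2m-r)}a_{m-r}.
\]

\begin{Proposition}\label{P:exact}
\begin{enumerate}
\item[\rm(a)] If $V$ is symplectic, then $\rho=C\,\Lambda[P_{m_1}\cdots P_{m_k}]$.
\item[\rm(b)] Let $V$ be orthogonal, of any characteristic. Put $z=\eps t^n$, $u_i=\sigma_iq^{m_i}$ and
\begin{gather*}
 H(y)=\prod_{i=1}^k\frac{P_{m_i}(y)}{1+y},\qquad
 \sum_jb_jx^j=(1-x)^{k-1}\prod_{i=1}^k(1+u_ix),\\
 c_r=\binom{k-1}r+(-1)^rzb_{2r+1}.
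\end{gather*}
Then
\[
 \rho=\frac{C(1+z)^{k-1}N}{\prod_{i=1}^k(1+zu_i)},\qquad\text{where}\quad
 N=\sum_{r=0}^{k-1}c_r\,\Lambda[y^r(1+y)H(y)].
\]
\item[\rm(c)] Let $V$ be hermitian. Put $f=e-e_1$ and $g(x)=\sum_rg_rx^r=\prod_{i=2}^kp_{e_i}(x)$. Then
\[
 \rho=\frac{\pi}{g(s^d)}\prod_{j=d-e+1}^{d-e_1}(1-s^j),\qquad\text{where}\quad
 \pi=\sum_{r=0}^fs^{re-\binom r2}h_{f-r}\,g_r.
\]
\end{enumerate}
\end{Proposition}

\subsection{Recognising classical groups and plan of the paper}

In the algorithms that motivate the problem, $S_i$ is the image of $g_i-1$ for a random `stingray element' $g_i$ of a classical group, see \cite[Section~3]{GNP2} and \cite{GNP3}. There $e$ is about $\log d$, so the case $d>e$ matters. In an orthogonal space the $S_i$ then have minus type, which is the type that attains the minima in Table~\ref{tab:main}.

In Section~\ref{S:dens} we express the indicator of non-degeneracy, and the type of a quadratic form, as linear combinations of embedding counts. These counts factor over the summands, and this gives Proposition~\ref{P:exact} in Section~\ref{S:exact}. Theorem~\ref{T:main} is proved for orthogonal spaces in Section~\ref{S:O} and for the other spaces in Section~\ref{S:SpU}. Section~\ref{S:future} lists two open questions.

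\section{Densities}\label{S:dens}

Fix one of the three kinds of form, and let $\cF(E)$ be the $\F_q$-space of all forms of that kind on an $\F$-space $E$. For $Q\in\cF(E)$, let $\nu(Q)$ be $1$ if $Q$ is non-degenerate and $0$ otherwise. For a quadratic form in even dimension, let $\tau(Q)$ be its type if it is non-degenerate, and $0$ otherwise. The \emph{density} of $Q$ in a classical space $V$ is
\[
 D_V(Q)=|\cF(E)|\cdot\Pr(\varphi^*V=Q),
\]
where $\varphi\colon E\to V$ is a uniformly random linear map and $\varphi^*V$ is the pull-back of the form on~$V$. Treating such densities as polynomials by adding hyperbolic planes is familiar from the arithmetic theory of quadratic forms, see \cite{Kit}.

We use Witt's theorem and the following group orders, see \cite{Tay}. In the last one $n=\lfloor d/2\rfloor$, and $q$ is odd if $d$ is.
\[
 |\mathrm{Sp}_{2n}(q)|=q^{2n^2+n}\omega_{q^2}(n),\quad
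 |\mathrm{GU}_d(q)|=q^{d^2}\omega_{-q}(d),\quad
 |\mathrm{GO}^\eps_d(q)|=\frac{2q^{\binom d2}\omega_{q^2}(n)}{1+\eps t^n}.
\]
If a non-degenerate form $Q$ embeds in $V$ with image $S$, then the number of its embeddings is $|\mathrm{Isom}(V)|/|\mathrm{Isom}(S^\perp)|$. Hence, for non-degenerate $Q$ and with $z=\eps t^n$,
\begin{equation}\label{E:D}
 D_V(Q)=\begin{cases}
 P_j(-t^{2n})&\text{if $Q$ is alternating of dimension $2j$},\\
 p_j(s^d)&\text{if $Q$ is hermitian of dimension $j$},\\
 P_j(-t^{2n})\,\dfrac{1+\sigma q^jz}{1+z}&\text{if $Q$ is quadratic of dimension $2j$ and type $\sigma$}.
 \end{cases}
\end{equation}
The right side vanishes when $Q$ does not embed, so \eqref{E:D} holds for $V$ of every dimension. Similarly, there are $|\mathrm{GL}(E)|/|\mathrm{Isom}(Q)|$ forms on $E$ isometric to $Q$. So a uniformly random form satisfies
\begin{equation}\label{E:free}
\begin{aligned}
 \Ex[\nu]&=a_j&&\text{(alternating or quadratic, dimension $2j$)},\\
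 \Ex[\nu]&=h_j&&\text{(hermitian, dimension $j$)},\\
 \Ex[\tau]&=t^ja_j&&\text{(quadratic, dimension $2j$)}.
\end{aligned}
\end{equation}

Call a subspace \emph{singular} if the form vanishes identically on it. Put $\mu_j=(-1)^j|\F|^{\binom j2}$ and $\chi(Q)=\sum_U\mu_{\dim U}$, where $U$ runs over the singular subspaces, including $\{0\}$. The next lemma is the Euler characteristic form of the Solomon--Tits theorem \cite{Sol}. We give a direct proof.

\begin{Lemma}\label{L:chi}
On a space of fixed dimension $b$, the function $\chi$ is a non-zero multiple of $\nu$ for hermitian forms, for alternating forms with $b$ even, and for quadratic forms with $bq$ odd. It is a non-zero multiple of $\tau$ for quadratic forms with $b$ even.
\end{Lemma}

\begin{proof}
Suppose that $X$ is a singular $1$-space. Group the singular subspaces $U\le X^\perp$ according to $U+X$. If $\dim(U+X)=j$, then the group contributes $\mu_j+|\F|^{j-1}\mu_{j-1}=0$. So only the subspaces $U\not\le X^\perp$ contribute to $\chi(Q)$.

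Each degenerate form in the statement has a singular $1$-space in its radical, and hence has $\chi(Q)=0$. (For a quadratic form with $b$ and $q$ even, the radical has dimension at least~$2$ and $Q$ is semilinear on it.)

Now let $Q$ be non-degenerate. A $j$-space $U\not\le X^\perp$ contains $|\F|^{j-1}$ one-dimensional subspaces outside $X^\perp$, and $\mu_j=-|\F|^{j-1}\mu_{j-1}$. Therefore $\chi(Q)=-\sum_Z\chi(Z^\perp/Z)$, where $Z$ runs over the singular $1$-spaces outside $X^\perp$. There are $q^{b-1}$, $q^{2b-3}$ or $q^{b-2}$ of these for alternating, hermitian or quadratic forms, respectively, and $Z^\perp/Z$ has the same type as~$Q$. Induction reduces the claim to $b\le1$, where $\chi(Q)=1$, or to quadratic forms with $b=2$, where $\chi(Q)=-\tau(Q)$.
\end{proof}

Let $A$ be the zero space or, for quadratic forms with $q$ odd, possibly the $1$-space with form~$x^2$. Let $V_l$ be the perpendicular sum of $A$ and $l$ hyperbolic planes.

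\begin{Lemma}\label{L:span}
Let $\dim E=e$. The function $Q\mapsto\chi(Q\perp(-A))$ on $\cF(E)$ is a linear combination of $D_{V_0},\dots,D_{V_e}$.
\end{Lemma}

\begin{proof}
Let $T_j(Q)$ be the number of singular $j$-subspaces of $Q\perp(-A)$. Such a subspace meets $A$ trivially. So $T_j(Q)$ counts the pairs $(U,\gamma)$ where $U$ is a $j$-subspace of $E$ and $\gamma\colon U\to A$ is a linear map with $\gamma^*A=Q|_U$.

A linear map $\varphi\colon E\to V_l$ is a triple $(\alpha,\alpha',\gamma)$, where $\alpha,\alpha'\colon E\to\F^l$ give the coordinates in a hyperbolic basis and $\gamma\colon E\to A$. Fix $\alpha$ and $\gamma$, and let $U=\ker\alpha$. The map $\alpha'\mapsto\varphi^*V_l-\gamma^*A$ is $\F_q$-linear, and its image consists of all forms that vanish on $U$. Indeed, in coordinates where $U$ is given by $x_1=\cdots=x_r=0$, every term of such a form involves one of $x_1,\dots,x_r$, and these span the same space as the coordinates of $\alpha$. (For hermitian diagonal terms use the surjectivity of the trace.) Thus $\varphi^*V_l$ is uniform among the forms that agree with $\gamma^*A$ on $U$, and
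\[
 D_{V_l}(Q)=\sum_{U\le E}\Pr(\ker\alpha=U)\,|\cF(U)|\,\Pr\bigl((\gamma^*A)|_U=Q|_U\bigr)=\sum_{j=e-l}^e\kappa_{l,j}T_j(Q)
\]
for $0\le l\le e$, with positive constants $\kappa_{l,j}$. This system is triangular, so every $T_j$ is a linear combination of the $D_{V_l}$. Hence so is $\sum_j\mu_jT_j$.
\end{proof}

\section{The exact proportion}\label{S:exact}

Let $\dim E=e$, let $E_1\oplus\cdots\oplus E_k\le E$, and fix non-degenerate forms $Q_i\in\cF(E_i)$. Write $\Ex[\,\cdot\mid Q_1,\dots,Q_k]$ for the average over the forms $Q\in\cF(E)$ with $Q|_{E_i}=Q_i$ for all $i$. In matrix terms we prescribe diagonal blocks; see \cite{LLM} for related counts with zero diagonal. There are $|\cF(E)|/\prod_i|\cF(E_i)|$ such forms, and the restrictions of a random linear map to the $E_i$ are independent. Hence
\begin{equation}\label{E:mult}
 \Ex[D_V\mid Q_1,\dots,Q_k]=\prod_{i=1}^kD_V(Q_i)\qquad\text{for every classical space }V.
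\end{equation}

\begin{Lemma}\label{L:avg}
Suppose that each $Q_i$ is isometric to the members of $Y_i$, so that $E=E_1\oplus\cdots\oplus E_k$. In the notation of Proposition~\ref{P:exact},
\begin{align*}
 \Ex[\nu\mid Q_1,\dots,Q_k]&=\Lambda[P_{m_1}\cdots P_{m_k}]&&\text{for alternating or quadratic forms},\\
 \Ex[\nu\mid Q_1,\dots,Q_k]&=\pi&&\text{for hermitian forms},\\
 \Ex[\tau\mid Q_1,\dots,Q_k]&=t^m\Lambda\Bigl[(1+y)H(y)\sum_rb_{2r+1}(-y)^r\Bigr]&&\text{for quadratic forms}.
\end{align*}
\end{Lemma}

\begin{proof}
First suppose that a single form $Q_0$ is prescribed, on a subspace $E_0$. An extension of $Q_0$ to $E$ is determined by the complement $E_0^\perp$ and an arbitrary form on it. So the averages of $\nu$ and $\tau$ are then given by \eqref{E:free}. We show that these special cases determine all the others.

Consider alternating forms (with $A=0$), or quadratic forms with $q$ odd (with $\dim A=1$). Lemmas~\ref{L:chi} and~\ref{L:span} give $\nu=\sum_l\xi_lD_{V_l}$ for constants $\xi_l$ that depend only on $q$, $e$ and the kind of form. Put $L[G]=\sum_l\xi_lG(-t^{2l})$. By \eqref{E:D} and \eqref{E:mult}, the required average is $L[P_{m_1}\cdots P_{m_k}]$. The case of a single form gives $L[P_j]=a_{m-j}$ for $0\le j\le m$. On the other hand, induction on $j$ using $P_{j+1}=(1+q^{2j}y)P_j$ and $a_i+t^{2i-1}a_{i-1}=a_{i-1}$ shows that
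\begin{equation}\label{E:Lam}
 \Lambda[y^rP_j]=t^{r(2m-r)}a_{m-r-j}\qquad(r+j\le m).
\end{equation}
So $L$ and $\Lambda$ agree on $P_0,\dots,P_m$, and hence on all polynomials of degree at most $m$. For quadratic forms with $q$ even, the polar form of $Q$ is a uniformly random alternating form with prescribed non-degenerate restrictions to the $E_i$. So the same formula holds.

For hermitian forms, the same argument with $A=0$ shows that the average is $L[p_{e_1}g]$, where $L$ is linear and $L[p_j]=h_{e-j}$ for $0\le j\le e$. The functional $x^r\mapsto s^{re-\binom r2}h_{e-r}$ sends $x^rp_j$ to $s^{re-\binom r2}h_{e-r-j}$ when $r+j\le e$, by induction on $j$ using $h_i-s^ih_{i-1}=h_{i-1}$. Hence it agrees with $L$ in degree at most $e$, and $L[p_{e_1}g]=\pi$.

For $\tau$, take $A=0$ and put $R_{j,\sigma}(x)=P_j(-x^2)(1+\sigma q^jx)/(1+x)$. By \eqref{E:D}, a form of dimension $2j$ and type $\sigma$ has density $R_{j,\sigma}(t^l)$ in $V_l$. So the average of $\tau$ is $L[\prod_iR_{m_i,\sigma_i}]$, where $L$ is linear and $L[R_{j,\sigma}]=\sigma t^{m-j}a_{m-j}$. The polynomials $R_{0,1}=1$ and $R_{j,\pm1}$ with $1\le j\le m$ span all polynomials of degree at most $2m$, because $R_{j,1}+R_{j,-1}$ has degree $2j-1$ and $R_{j,1}-R_{j,-1}$ has degree $2j$.

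For a polynomial $G$, define $G^\sharp$ by requiring that $xG^\sharp(-x^2)$ is the odd part of $(1+x)G(x)$. Then $R_{j,\sigma}^\sharp=\sigma q^jP_j$, so \eqref{E:Lam} gives $L[G]=t^m\Lambda[G^\sharp]$ whenever $\deg G\le2m$. For $G=\prod_iR_{m_i,\sigma_i}$ we have $(1+x)G(x)=(1-x^2)H(-x^2)\sum_jb_jx^j$, and the last formula follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:exact}]
Choose independent uniformly random isometric embeddings of the $(E_i,Q_i)$ in $V$. Their images $S_i$ are independent and uniform in $Y_i$. The embeddings combine to a linear map $\varphi\colon E\to V$, and $\varphi^*V$ is non-degenerate exactly when $S_1+\cdots+S_k$ is non-degenerate of dimension $e$. Sorting the maps $\varphi$ by their pull-back gives
\[
 \rho=\frac{\Ex[\nu D_V\mid Q_1,\dots,Q_k]}{\prod_iD_V(Q_i)}.
\]
By \eqref{E:D}, the function $\nu D_V$ equals $P_m(-t^{2n})\nu$ in case (a), $P_m(-t^{2n})(\nu+q^mz\tau)/(1+z)$ in case~(b), and $p_e(s^d)\nu$ in case (c). Now apply Lemma~\ref{L:avg}, noting that $\prod_iP_{m_i}=(1+y)^kH$.
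\end{proof}

\section{Proof in the orthogonal case}\label{S:O}

We use the inequality $\omega_q(\infty)>1-t-t^2$ from \cite[Lemma~3.5]{NP}, and the numerical values $\omega_2(\infty)>0.2887$ and $\omega_3(\infty)>0.56$. The first bound in Table~\ref{tab:main} is
\[
 \beta_q=\frac{1-3t+t^2+3t^3}{(1-t)^2}=1-t-2t^2+\frac{2t^4}{(1-t)^2}.
\]
It satisfies
\begin{equation}\label{E:slack}
 \omega_q(\infty)(1-0.95t^2)>\beta_q\qquad(q\ge3).
\end{equation}
For $q=3$ this holds since $\beta_3=\frac12$. For $q\ge4$ it follows from $(1-t-t^2)(1-t^2)\ge\beta_q$, which is equivalent to $(1+t)(1-t)^2\ge2t$.

Put $\ell_r=\Lambda[y^r(1+y)]=t^{r(2m-r)}a_{m-r-1}$ for $0\le r<m$. Since $C\ge P_m(-t^{2n})\ge\omega_{q^2}(m)$, we have
\begin{equation}\label{E:base}
 C\ell_0\ge Ca_m\ge\omega_q(2m)>\omega_q(\infty).
\end{equation}
The polynomial $H(y)=\sum_jH_jy^j$ has degree $m-k$, non-negative coefficients, and $H_0=1$. If $\eps=0$, then $z=0$ and so $\rho\ge C\ell_0>\omega_q(\infty)$, which exceeds the claimed bounds. We assume from now on that $\eps=\pm1$.

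\begin{Theorem}\label{T:O2}
The orthogonal lines of Table~\ref{tab:main} hold for $k=2$, with equality only as stated.
\end{Theorem}

\begin{proof}
Write $M_r=\sum_jH_j\ell_{j+r}$. Then $N=c_0M_0+c_1M_1$, where $c_0=1+z(u_1+u_2-1)$ and $c_1=1+zu_1u_2\ge0$. Discarding the second term gives
\begin{equation}\label{E:theta}
 \rho\ge CM_0(1-\theta),\qquad\text{where}\quad
 \theta=\frac{z^2(u_1-1)(u_2-1)}{(1+zu_1)(1+zu_2)}\le\prod_{i=1}^2\frac{q^{m_i}+1}{q^n-q^{m_i}}.
\end{equation}
If $n>m$, then each factor on the right is at most $(1+t)/(q^2-1)\le t$. Also $C>\omega_{q^2}(\infty)/(1-t^2)$ and $M_0\ge a_{m-1}$. Hence $\rho>\omega_q(\infty)$, as required.

Now let $n=m$. Then $C=\omega_{q^2}(m_1)\omega_{q^2}(m_2)/\omega_{q^2}(m)>\omega_{q^2}(m_2)$ and
\begin{equation}\label{E:theta2}
 \theta\le t^m\,\frac{1+t^{m_1}}{1-t^{m_1}}\cdot\frac{1+t^{m_2}}{1-t^{m_2}}.
\end{equation}
Call the signs $(\sigma_1,\sigma_2,\eps)=(-1,-1,1)$ \emph{special}. For all other signs we have $\theta\le t^m$. Indeed $\theta<0$ if $\sigma_1\ne\sigma_2$, $\theta=t^m$ if $\sigma_1=\sigma_2$ and $\eps=-1$, and $\theta<t^m$ if all three signs are positive.

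Suppose that $q\ge3$. If $m\ge3$, then \eqref{E:theta2} gives $\theta\le\frac52t^3\le\frac56t^2$, so $\rho>\beta_q$ by \eqref{E:slack} and \eqref{E:base}. If $m=2$, then $C=1/(1+t^2)$, $M_0=1-t$ and $M_1=t^3$. The special signs give
\[
 \rho=\frac{(1-2t-t^2)(1-t)+2t^3}{(1-t)^2}=\beta_q,
\]
and the other signs give
\[
 \rho\ge\frac{(1-t)(1-t^2)}{1+t^2}=\beta_q+\frac{2t^3(1-2t-t^2)}{(1-t)^2(1+t^2)}>\beta_q.
\]

Suppose that $q=2$, so that $M_0>a_\infty>0.419$. Let $m\ge6$. For $m_2=1,2,3$, the bound \eqref{E:theta2} gives $\theta<0.05,\,0.03,\,0.026$, while $C>0.75,\,0.703,\,0.692$, respectively. For $m_2\ge4$ we have $\theta<0.006$ and $CM_0>0.2887$. In all four cases \eqref{E:theta} gives $\rho>0.282>71/252$. The six cases with $m\le5$ are listed in Table~\ref{tab:two}. The smallest entry in its last two columns is $71/252$, and it occurs only once.
\end{proof}

\begin{table}[ht]
\centering
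\caption{The cases $q=k=2$ and $n=m\le5$.}\label{tab:two}
\medskip
\begin{tabular}{cccccc}
\toprule
$(m_1,m_2)$&$C$&$M_0$&$M_1$&$CM_0(1-t^m)$&$\rho$ for the special signs\\
\midrule
$(1,1)$&$4/5$&$1/2$&$1/8$&$3/10$&$1/2$\\
$(2,1)$&$16/21$&$1/2$&$1/32$&$1/3$&$2/7$\\
$(3,1)$&$64/85$&$1/2$&$1/128$&$6/17$&$11/35$\\
$(4,1)$&$256/341$&$1/2$&$1/512$&$4/11$&$53/155$\\
$(2,2)$&$256/357$&$29/64$&$5/1024$&$145/476$&$71/252$\\
$(3,2)$&$4096/5797$&$113/256$&$17/16384$&$113/374$&$1082/3689$\\
\bottomrule
\end{tabular}
\end{table}

\begin{Theorem}\label{T:O3}
The orthogonal lines of Table~\ref{tab:main} hold for $k\ge3$, with equality only as stated.
\end{Theorem}

\begin{proof}
Here $n\ge m\ge k\ge3$. Assume first that $(q,n)\notin\{(2,3),(2,4),(3,3)\}$. Put $v_i=z(u_i-1)/(1+z)$ and $v=\sum_iv_i$. Then
\[
 1+zu_i=(1+z)(1+v_i)>0\qquad\text{and}\qquad c_0=(1+z)(1+v).
\]
By convexity, $\sum_i(q^{m_i}+1)\le q^{n-k+1}+(k-1)q+k$. The right side is convex in $k\in[3,n]$. In our range its value $n(q+1)$ at $k=n$ is at most its value at $k=3$. Hence
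\begin{equation}\label{E:v}
 |v|\le\frac{q^{n-2}+2q+3}{q^n-1}\le\begin{cases}15/31&\text{if }q=2,\\ t&\text{if }q\ge3.\end{cases}
\end{equation}
In particular $c_0\ge\frac12$.

Next we control the negative coefficients. Put $c_r^-=\max\{0,-c_r\}$. The odd coefficients of $(1+x)^{k-1}\prod_i(1+q^{m_i}x)$ sum to $2^{k-2}\prod_i(1+q^{m_i})$, and $|z|\le t^m$. So
\begin{equation}\label{E:neg}
 \sum_{r\ge1}c_r^-\le2^{k-2}(1+t)^k.
\end{equation}
We have $\ell_{r+1}/\ell_r=\lambda_{m-r}$, where $\lambda_j=1/(q^{2j-1}-q^2)$ for $j\ge2$. These numbers satisfy $\lambda_j<1$ and $\lambda_{j+1}<t^2\lambda_j$. For $0\le j\le m-k$ it follows that
\begin{equation}\label{E:K}
 \sum_{r\ge1}c_r^-\frac{\ell_{j+r}}{\ell_j}\le2^{k-2}(1+t)^k\lambda_k\le2(1+t)^3\lambda_3<\tfrac14<c_0.
\end{equation}
Thus every inner sum in $N=\sum_jH_j\sum_rc_r\ell_{j+r}$ is positive. We keep only the one with $j=0$. Using \eqref{E:base} and $\prod_i(1+v_i)\le\exp(v)$, we obtain
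\begin{equation}\label{E:eta}
 \rho>\omega_q(\infty)(1+v-\eta)\exp(-v),\qquad\text{where}\quad
 \eta=\frac1{1+z}\sum_{r\ge1}c_r^-\frac{\ell_r}{\ell_0}.
\end{equation}

Let $q\ge3$. By \eqref{E:K} we have $\eta\le2(1+t)^3t^5/(1-t^3)^2<0.19t^2$. By \eqref{E:v} we have $\exp(-v)<1.4$ and
\[
 (1+v)\exp(-v)\ge(1-t)\exp(t)\ge1-\tfrac12t^2-\tfrac12t^3\ge1-\tfrac23t^2.
\]
Since $\frac23+1.4\cdot0.19<0.95$, inequalities \eqref{E:eta} and \eqref{E:slack} give $\rho>\beta_q$.

Let $q=2$, so that $|z|\le1/32$. We claim that $\eta<0.024$. If $m=3$, then $|b_3|\le38$ and $|b_5|=8$, so $\eta=0$. If $m\ge4$, then \eqref{E:neg} gives
\[
 \tfrac{31}{32}\,\eta\le c_1^-\lambda_m+\tfrac14\,3^m\lambda_m\lambda_{m-1}.
\]
For $m=4$ we have $|b_3|\le129$, so the right side is at most $(\frac{129}{32}-2)\frac1{124}+\frac{81}{4\cdot124\cdot28}<0.023$. For $m\ge5$, note that $2^{-m_i}(1+2^{m_i}x)$ is coefficientwise at most $\frac12(1+2x)$. Hence $|zb_3|$ is at most the coefficient of $x^3$ in $2^{-k}(1+x)^{k-1}(1+2x)^k$, and
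\[
 -c_1\le\frac{(3k-1)^3}{6\cdot2^k}-(k-1)<11.
\]
The right side of the bound for $\frac{31}{32}\eta$ is then at most $\frac{11}{508}+\frac{243}{4\cdot508\cdot124}<0.023$. This proves the claim.

The function $(0.976+v)\exp(-v)$ is unimodal, and it exceeds $0.798$ at $v=\pm15/31$. So \eqref{E:eta} gives $\rho>0.2887\cdot0.798>0.23>45/196$.

It remains to treat $(q,n)\in\{(2,3),(2,4),(3,3)\}$. Table~\ref{tab:three} evaluates Proposition~\ref{P:exact}(b) in all these cases, up to reordering the summands. The integers $q^{m^2-1}\ell_r$ used there are $(112,4,1)$ for $(q,m)=(2,3)$, $(13888,112,4,1)$ for $(2,4)$, and $(4212,18,1)$ for $(3,3)$. For $q=3$ every value exceeds $\beta_3=\frac12$. For $q=2$ the unique smallest value is $45/196=0.2295\ldots$.
\end{proof}

\begin{table}[ht]
\centering\small
\caption{The small cases with $k\ge3$. Decimals are rounded to three places.}\label{tab:three}
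\medskip
\begin{tabular}{cllcccc}
\toprule
&&&\multicolumn{2}{c}{$\rho$ for $n=3$}&\multicolumn{2}{c}{$\rho$ for $n=4$}\\
$q$&$(u_1,\dots,u_k)$&$q^{m^2-1}N$&$\eps=1$&$\eps=-1$&$\eps=1$&$\eps=-1$\\
\midrule
2&$(2,2,2)$&$121+496z$&0.336&0.303&0.438&0.429\\
&$(2,2,-2)$&$121-16z$&0.364&0.380&0.444&0.452\\
&$(2,-2,-2)$&$121-496z$&0.301&0.339&0.429&0.438\\
&$(-2,-2,-2)$&$121-752z$&$45/196$&0.239&0.453&0.377\\
\addlinespace
&$(4,2,2)$&$14600+88192z$&&&0.310&0.301\\
&$(4,2,-2)$&$14600+29056z$&&&0.326&0.329\\
&$(4,-2,-2)$&$14600-33664z$&&&0.319&0.334\\
&$(-4,2,2)$&$14600-29824z$&&&0.328&0.327\\
&$(-4,2,-2)$&$14600-88448z$&&&0.300&0.311\\
&$(-4,-2,-2)$&$14600-135296z$&&&0.261&0.277\\
\addlinespace
&$(2,2,2,2)$&$14237+71456z$&&&0.299&0.294\\
&$(2,2,2,-2)$&$14237+14432z$&&&0.312&0.312\\
&$(2,2,-2,-2)$&$14237-44384z$&&&0.303&0.309\\
&$(2,-2,-2,-2)$&$14237-97184z$&&&0.278&0.287\\
&$(-2,-2,-2,-2)$&$14237-138976z$&&&0.243&0.252\\
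\midrule
3&$(3,3,3)$&$4249+29835z$&0.563&0.557&&\\
&$(3,3,-3)$&$4249+4293z$&0.580&0.580&&\\
&$(3,-3,-3)$&$4249-21789z$&0.566&0.573&&\\
&$(-3,-3,-3)$&$4249-44739z$&0.533&0.536&&\\
\bottomrule
\end{tabular}
\end{table}

The value $45/196$ can be confirmed independently. Model the $6$-space of plus type over $\F_2$ by the even subsets of an $8$-set, modulo complementation. Its $2$-spaces of minus type are the $56$ triangles of the complete graph $K_8$. Three triangles span the space exactly when they form a hyperforest. There are $5880$ such hyperforests with components of sizes $7$ and $1$, and $840$ with components of sizes $5$ and $3$. Finally $6\cdot6720/56^3=45/196$.

\section{Proof in the symplectic and unitary cases}\label{S:SpU}

\begin{Theorem}\label{T:Sp}
If $V$ is symplectic, then $\rho\ge\omega_q(e)>\omega_q(\infty)$. Moreover $\rho\to\omega_q(\infty)$ when $k=2$ and $e_1=e_2=d/2\to\infty$.
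\end{Theorem}

\begin{proof}
The polynomial $P_{m_1}\cdots P_{m_k}$ has non-negative coefficients and constant term $1$. Hence $\rho\ge Ca_m\ge\omega_{q^2}(m)a_m=\omega_q(e)$.

Now let $k=2$, $m_1=m_2=j$ and $n=m=2j$. By the $q$-binomial theorem, the coefficient of $y^r$ in $P_j$ is at most $q^{r(r-1)+2r(j-r)}/\omega_{q^2}(\infty)$. So \eqref{E:Lam} gives
\[
 0\le\Lambda[P_j^2]-a_j\le\frac1{\omega_{q^2}(\infty)}\sum_{r\ge1}t^{r(2j+1)}.
\]
The right side tends to $0$, and $C=\omega_{q^2}(j)^2/\omega_{q^2}(2j)$ tends to $\omega_{q^2}(\infty)$. Therefore $\rho$ tends to $\omega_{q^2}(\infty)a_\infty=\omega_q(\infty)$.
\end{proof}

\begin{Theorem}\label{T:U}
The hermitian lines of Table~\ref{tab:main} hold, with equality only as stated.
\end{Theorem}

\begin{proof}
If $e=2$, then Proposition~\ref{P:exact}(c) gives $\rho=(1-t-t^2)(1-s^{d-1})/(1-s^d)$. For $d=2$ this is $1-t^2/(1-t)$. For $d\ge3$ it has its unique minimum at $d=3$, namely
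\[
 \gamma_q=\frac{(1-t-t^2)(1-t^2)}{1+t^3}.
\]
These are the first and last hermitian bounds in the table. We assume from now on that $e\ge3$.

As in the unitary case of \cite{GIM}, we pair consecutive factors using the inequalities $(1-t^j)(1+t^{j+1})<1<(1+t^j)(1-t^{j+1})$. This gives
\begin{equation}\label{E:alt}
 1-t^a\le\prod_{j=a}^b(1-s^j)\le1+t^a\quad(1\le a\le b),\qquad 1-t\le h_j\le h_2<1\quad(j\ge1).
\end{equation}
The polynomial $g$ is a product of $f$ factors $1-\xi x$ with $|\xi|\le q^{e_2-1}$. Hence
\[
 \bigl|s^{re-\binom r2}g_r\bigr|\le B_r,\qquad\text{where}\quad B_r=\binom fr t^{r(e-e_2+1)-\binom r2}.
\]
Put $\delta=B_1=ft^{e-e_2+1}$ and $\kappa=t^{2+e_1-e_2}$. Then $\delta\le2t^3$, since $\delta=t^e$ if $f=1$ and $\delta\le ft^{f+1}$ in general. As $(f-r)t^{f-r}\le t$, we have $B_{r+1}/B_r\le\kappa/(r+1)$, and so
\begin{equation}\label{E:tail}
 \sum_{r\ge2}B_r\le\frac{\kappa\delta/2}{1-\kappa/3}\le\frac6{11}\kappa\delta.
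\end{equation}
Also $\sum_{i\ge2}t^{d-e_i+1}\le t^{d-e}\delta$. By \eqref{E:alt}, both $g(s^d)$ and $1/g(s^d)$ are therefore at least $1-t^{d-e}\delta$.

Suppose that $d>e$. The estimates above give
\[
 \pi\ge h_f-\delta h_{f-1}-\tfrac6{11}\kappa\delta>0\qquad\text{and}\qquad\rho\ge(1-t^2)(1-2t^4)\pi.
\]
If $q\ge3$, then $\pi\ge1-t-2t^3(1+\frac2{33})>1-t-t^2$ and $(1-2t^4)(1+t^3)>1$. Hence $\rho>\gamma_q$. If $q=2$, then $\pi=\frac12-s^e\ge\frac38$ for $f=1$, and $\pi\ge\frac12-\frac14\cdot\frac58-\frac3{88}>0.3$ for $f\ge2$. Hence $\rho>\frac34\cdot\frac78\cdot0.3>\frac16=\gamma_2$.

Suppose that $d=e$. If $f=1$, then
\[
 \rho=(1+t)\Bigl(1-\frac t{1-s^e}\Bigr)\ge(1+t)\Bigl(1-\frac t{1-t^4}\Bigr)\ge1-t^2-t^4.
\]
This exceeds $1-t^2/(1-t)$, and it exceeds $23/36$ when $q=2$.

Let $f\ge2$. Since $h_f\prod_{j=1}^f(1-s^j)=\omega_{q^2}(f)$, we can write
\[
 \rho=\omega_{q^2}(f)\Bigl(1+\frac\Delta{g(s^e)}\Bigr),\qquad
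 \Delta=\frac\pi{h_f}-g(s^e)=\sum_{r=1}^fs^{re-\binom r2}g_r\Bigl(\frac{h_{f-r}}{h_f}-s^{\binom r2}\Bigr).
\]
The last bracket has absolute value $t^f/(1+s^f)\le t^2$ when $r=1$, and at most $\frac52$ when $r\ge2$. By \eqref{E:tail},
\begin{equation}\label{E:Delta}
 \frac{|\Delta|}{g(s^e)}\le\frac\delta{1-\delta}\Bigl(\frac{t^f}{1+s^f}+\frac{15}{11}\kappa\Bigr).
\end{equation}
If $q\ge3$, then the right side is at most $\frac{54}{25}t^3\cdot\frac{26}{11}t^2<t^3$. Hence
\[
 \rho>(1-t^2-t^4)(1-t^3)>1-\frac{t^2}{1-t}.
\]

Finally let $q=2$. If $f\ge4$ or $e_1>e_2$, then $\delta\le\frac18$. In these two cases the bracket in \eqref{E:Delta} is at most $\frac1{17}+\frac{15}{44}$ or $\frac15+\frac{15}{88}$, respectively, and both numbers are less than $\frac25$. Hence $\rho>\frac{11}{16}\cdot\frac{33}{35}>\frac{23}{36}$. Five cases remain, and Proposition~\ref{P:exact}(c) gives the following values.
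\[
\begin{array}{cccccc}
\toprule
(e_1,\dots,e_k)&(1,1,1)&(2,2)&(1,1,1,1)&(2,2,1)&(3,3)\\
\midrule
\pi&23/32&43/64&215/512&1127/2048&2125/4096\\
\rho&23/36&43/60&129/200&3381/4840&425/616\\
\bottomrule
\end{array}
\]
The unique smallest value of $\rho$ is $23/36$, and it exceeds $1-t^2/(1-t)=\frac12$.
\end{proof}

Theorems~\ref{T:O2}, \ref{T:O3}, \ref{T:Sp} and~\ref{T:U} together prove Theorem~\ref{T:main}.

\section{Future Work}\label{S:future}

We have not treated subspaces of odd dimension in orthogonal spaces. For $k=2$ their proportion is known exactly \cite{DV2}, and it would be interesting to have sharp bounds for all $k$. One could also ask for the distribution of the dimension of $S_1+\cdots+S_k$ and of its radical. Identity~\eqref{E:mult} holds in both settings, but a larger family of densities may be needed in Lemma~\ref{L:span}.

\end{document}
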